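\documentclass[11pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{K}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[The exact rate of Gaussian approximation]{The exact rate of Gaussian approximation for eigenvalues in the GUE and related ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x_k$ be the $k$th of the $n$ eigenvalues of the GUE, or of the Gaussian $\beta$-ensemble with any $\beta>0$, and set $\ell=\min(k,n+1-k)$. We prove that the total variation distance from $x_k$ to the normal law with the same mean and variance is asymptotic to an explicit constant times $(\log\ell)^{-2}$, uniformly from the bulk to the edge. The reason is that, up to an error polynomially small in $\ell$, $x_k$ is distributed as an explicit sum of independent random variables.

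We also treat real and complex Wigner matrices, for the whole range of $k$. In the Kolmogorov distance both the rate and the constant are universal.
\end{abstract}

\maketitle

\section{Introduction and formulation of results}

For $\beta>0$, the Gaussian $\beta$-ensemble is the probability measure on $\{x_1<\ldots<x_n\}$ with density proportional to
\begin{equation}\label{gbe}
\prod_{1\le i<j\le n}|x_i-x_j|^\beta\,e^{-\frac{\beta}{2}(x_1^2+\ldots+x_n^2)}.
\end{equation}
When $\beta=2$ the $x_i$ are the eigenvalues of the Gaussian unitary ensemble (GUE). The values $\beta=1$ and $\beta=4$ give the orthogonal and symplectic ensembles. Set
\begin{equation*}
G(s)=\frac2\pi\int_{-1}^s\sqrt{1-x^2}\,\ud x,\qquad
t=G^{-1}\Big(\frac{k-1/2}{n}\Big),\qquad \ell=\min(k,n+1-k).
\end{equation*}
The semi-circle law places $x_k$ near $t\sqrt{2n}$. Gustavsson \cite{gu} proved that in the GUE $x_k$ is asymptotically normal when $\ell\to\infty$. Here we determine how far from normal it is.

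Write $\dtv$ for the total variation distance between two laws (the supremum over Borel sets) and $\dk$ for the Kolmogorov distance (the supremum over half-lines). Let $N(X)$ be the normal law with the mean and variance of $X$, and let $\varphi$ be the standard normal density. Unless we say otherwise, $c$, $C$ and the constants in $\cO(\cdot)$ depend on $\beta$ only.

\begin{theorem}[The rate]\label{th1}
Let $\beta>0$ and set
\begin{equation*}
c_\beta=\frac{\beta^2}{32}\sum_{j,l\ge1}\frac{1}{(l+\beta j/2)^4}.
\end{equation*}
For all $n$ and $k$ with $\ell\ge3$,
\begin{align}
\dtv\big(x_k,N(x_k)\big)&=\frac{c_\beta\,\|\varphi^{(4)}\|_1}{2\log^2\ell}
+\cO\Big(\frac{\log\log\ell}{\log^3\ell}\Big),\label{ratetv}\\
\dk\big(x_k,N(x_k)\big)&=\frac{c_\beta\,\|\varphi'''\|_\infty}{\log^2\ell}
+\cO\Big(\frac{\log\log\ell}{\log^3\ell}\Big).\label{ratek}
\end{align}
For large $\ell$, every normal law is at Kolmogorov distance at least $c/\log^2\ell$ from $x_k$.
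\end{theorem}

The constants are $\frac12\|\varphi^{(4)}\|_1=1.400\ldots$ and $\|\varphi'''\|_\infty=0.550\ldots$, and for the GUE $c_2=(\zeta(3)-\zeta(4))/8$.

Theorem \ref{th1} comes from a much finer approximation. Let $\vartheta_1,\vartheta_2,\ldots$ be independent, where $\vartheta_j$ has density proportional to $(\cos x)^{\beta j}$ on $(-\pi/2,\pi/2)$, and set
\begin{equation*}
S_M=\frac1\pi\sum_{j=1}^M\vartheta_j,\qquad
d_\beta(s)=\frac{2-\beta}{2\pi\beta}\arcsin s .
\end{equation*}

\begin{theorem}[The law of $x_k$]\label{th2}
Let $\beta>0$ and $1\le k\le n$. Set
\begin{equation*}
Y_k=\frac{\sqrt{2n(1-t^2)}}{\pi}\,\big(x_k-t\sqrt{2n}\big)-d_\beta(t),
\qquad M=\big\lceil 8n(1-t^2)^{3/2}\big\rceil .
\end{equation*}
Then
\begin{equation*}
\dtv(Y_k,S_M)+|\E Y_k|+|\var(Y_k)-\var(S_M)|\le C\ell^{-1/50}.
\end{equation*}
\end{theorem}

\emph{Remark 1.} We have $M\asymp\ell$ and $\var(S_M)=(\beta\pi^2)^{-1}\log M+\cO(1)$, so the central limit theorem of \cite{gu} is the case $\beta=2$. At the edge, \cite{gu} replaces $1-|t|$ by its leading term. This is harmless when $\ell^{5/3}n^{-2/3}=o(\sqrt{\log\ell})$, but for larger $\ell$ one has to keep $t$.\\

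\emph{Remark 2.} The central limit theorem was extended to $\beta=1,4$ in \cite{or} and to general $\beta$ in \cite{bey,bmp,lp}. The rates I know of concern counting functions and are of order $\log^{-1/2}$. For the GUE such a rate follows from the Berry--Esseen theorem for Bernoulli sums, and for circular ensembles see \cite{ftw}. In the bulk of the GUE, the Hankel determinant asymptotics of \cite{ik,ch} give the generating function of the counting function, and they should offer another route to (\ref{ratek}) in that case.

For general $\beta$ the closest work is that of Lambert and Paquette \cite{lp}. They describe the correction of order one to the Gaussian behaviour of the characteristic polynomial implicitly, through the stochastic Airy function. For the modulus of the polynomial they expect the resulting constants to be those of the circular ensemble. Theorem \ref{th2} is a quantitative statement of this kind for the argument, since $S_M$ is the sum that governs the argument of the circular characteristic polynomial, see \cite{bhny,bnr}.\\

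\emph{Remark 3.} For the GUE, Theorem \ref{th2} and (\ref{sigma}) below give
\begin{equation*}
\var(Y_k)=\frac{\log\big(8n(1-t^2)^{3/2}\big)+1+\gamma_{\mathrm E}}{2\pi^2}-\frac1{12}+\cO(\ell^{-1/50}),
\end{equation*}
where $\gamma_{\mathrm E}$ is Euler's constant. The term $1/12$ is the one-point counterpart of the ``1/6 formula'' for level spacings, see \cite{trk}.\\

\emph{Remark 4.} I do not expect the exponent $1/50$ to be optimal. Rates for the joint law of several eigenvalues are not treated here.\\

The rate does not depend on the entries being Gaussian. Let $\{E_\iota\}$ be the orthonormal basis of the real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices that consists of $e_ae_a^*$, $(e_ae_b^*+e_be_a^*)/\sqrt2$ and, for $\beta=2$, $i(e_ae_b^*-e_be_a^*)/\sqrt2$, where $a<b$. A \emph{Wigner matrix} is $H=\sum_\iota h_\iota E_\iota$, where the $h_\iota$ are real and independent and
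\begin{equation*}
\E h_\iota=0,\qquad \E h_\iota^2=\frac{2}{\beta n},\qquad
\Prob\big[\sqrt n\,|h_\iota|>r\big]\le C_0e^{-r^{1/C_0}}\quad(r>0).
\end{equation*}
If the $h_\iota$ are Gaussian, the eigenvalues of $\sqrt{n/2}\,H$ have the law (\ref{gbe}).

\begin{theorem}[Wigner matrices]\label{th3}
Let $\lambda_1\le\ldots\le\lambda_n$ be the eigenvalues of a Wigner matrix. For all $n$ and $k$ with $\ell\ge3$,
\begin{equation*}
\dk\big(\lambda_k,N(\lambda_k)\big)=\frac{c_\beta\,\|\varphi'''\|_\infty}{\log^2\ell}
+\cO\Big(\frac{\log\log\ell}{\log^3\ell}\Big),
\end{equation*}
where the implied constant depends only on $C_0$.
\end{theorem}

\emph{Remark 1.} The entries may be discrete, so total variation cannot be used here. The central limit theorem was proved in \cite{tv,or} under moment matching, in \cite{ls,bm} in the bulk, and in \cite{bey} for $\ell\le n^c$. Our deduction of Theorem \ref{th3} from Theorem \ref{th2} follows the strategy of Landon and Sosoe \cite{ls}, which goes back to \cite{beyy}. It uses a theorem of Landon and Xian \cite{lx}.\\

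\emph{Remark 2.} The proof of Theorem \ref{th2} treats (\ref{gbe}) as a limit of circular Jacobi ensembles and follows a Pr\"ufer phase, as in \cite{ki}. The moving frame and the summation of oscillating terms are in the spirit of \cite{vv}, and oscillatory correctors are also used in \cite{cmnn}. The turning point of the recursion, which is the source of the correction in \cite{lp}, is never analysed. We run the recursion from step $n$ to infinity instead, and identify the law of the phase there.

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec2}

Throughout the paper $\kappa=\beta/2$. The first of the following lemmas is proved in Appendix A. The second is the main estimate, and its proof takes up Sections \ref{sec4}--\ref{sec6}.

\begin{lemma}\label{prod}
The function $\Pi_M(\tau)=\E e^{2\pi i\tau S_M}$ is given by
\begin{equation}\label{pi}
\Pi_M(\tau)=\prod_{j=1}^M\prod_{l\ge1}\Big(1-\frac{\tau^2}{(l+\kappa j)^2}\Big).
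\end{equation}
It has the following properties.
\begin{enumerate}
\item[(a)] For $\tau^2\le\kappa/4$ we have $\Pi_M(\tau)=(\kappa M)^{-\tau^2/\kappa}\,\Psi(\tau)\,(1+\cO(\tau^2/M))$, where $\Psi$ is a positive continuous function.
\item[(b)] For all real $\tau$ we have $|\Pi_M(\tau)|\le(C(1+|\tau|)/M)^{\tau^2/\kappa}$.
\item[(c)] The supremum and the integral of $|\Pi_M|$ over $|\tau|\ge1/(2\pi)$ are $\cO(M^{-c})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cdf}
Let $|s|<1$ and let $M$ be any positive integer such that $|M-8n(1-s^2)^{3/2}|\le\sqrt M$. Then, for $1\le k\le n$,
\begin{equation*}
\Prob\big[x_k\le s\sqrt{2n}\big]=\Prob\big[S_M\le nG(s)-k+\tfrac12-d_\beta(s)\big]+\cO(M^{-1/20}).
\end{equation*}
\end{lemma}

The density of $S_M$ is at most the maximum of the density of $S_1$. By (\ref{pi}),
\begin{equation}\label{sigma}
\sigma_M^2:=\var(S_M)=\frac1{2\pi^2}\sum_{j=1}^M\sum_{l\ge1}\frac1{(l+\kappa j)^2}
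=\frac{\log M}{\beta\pi^2}+\mathrm{const}+\cO(M^{-1}).
\end{equation}

We also use three standard facts about log-concave densities, see \cite{bgvv}. Their marginals and convolutions are log-concave. A log-concave density on $\R$ with variance $\sigma^2$ is at most $C/\sigma$. If $X$ has a log-concave density and $\Prob[|X|\le R]\ge3/4$, then $\Prob[|X|>uR]\le3^{-u/2}$ for $u\ge1$. The function (\ref{gbe}) is log-concave on the convex set $\{x_1<\ldots<x_n\}$, and each $\vartheta_j$ has a log-concave density. Hence both $Y_k$ and $S_M$ have log-concave densities.

\begin{proof}[Proof of Theorem \ref{th2}]
Since $\min(G(t),1-G(t))\asymp(1-t^2)^{3/2}$, we have $M\asymp\ell$. We may assume that $M$ is large. Indeed, the total variation distance is at most one. For bounded $\ell$ the first two moments of $Y_k$ are bounded, by log-concavity and the tightness of the rescaled extreme eigenvalues \cite{rrv}.

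For $|v|\le M^{1/4}$ set $s=t+\pi v/(2n\sqrt{1-t^2})$. Then $x_k\le s\sqrt{2n}$ is the same event as $Y_k\le v-d_\beta(t)$. Since $|s-t|\le C(1-t^2)M^{-3/4}$, Taylor's formula gives
\begin{align*}
nG(s)-k+\tfrac12-d_\beta(s)&=v-d_\beta(t)+\cO(M^{-1/2}),\\
8n(1-s^2)^{3/2}&=M+\cO(M^{1/4}).
\end{align*}
Let $D(x)=\Prob[Y_k\le x]-\Prob[S_M\le x]$. Lemma \ref{cdf} shows that $D(x)=\cO(M^{-1/20})$ when $|x+d_\beta(t)|\le M^{1/4}$. Monotonicity and Chebyshev's inequality for $S_M$ extend this to all $x$.

In particular, each of $Y_k$ and $S_M$ lies in $[-3\sigma_M,3\sigma_M]$ with probability at least $3/4$. Using the exponential tail bound for $|x|\ge\log^2M$, we get
\begin{equation}\label{wass}
\int_\R(1+|x|)\,|D(x)|\,\ud x\le CM^{-1/20}\log^4M\le CM^{-1/25}.
\end{equation}
This proves the statements about the mean and the variance.

It follows that the densities $f$ of $Y_k$ and $g$ of $S_M$ are bounded. They are unimodal, so they also have bounded variation. Let $u_\epsilon$ be the uniform density on $[0,\epsilon]$. Then $(f-g)*u_\epsilon(x)=(D(x)-D(x-\epsilon))/\epsilon$, and hence
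\begin{equation*}
\|f-g\|_1\le\|f-f*u_\epsilon\|_1+\|g-g*u_\epsilon\|_1+\frac2\epsilon\|D\|_1\le C\epsilon+\frac{C}{\epsilon}M^{-1/25}.
\end{equation*}
Take $\epsilon=M^{-1/50}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Both distances are invariant under affine maps, and $\log M=\log\ell+\cO(1)$. By Theorem \ref{th2} it is therefore enough to prove the statements for $S_M/\sigma$, where $\sigma=\sigma_M$ and $M$ is large. Set
\begin{equation*}
\epsilon=\frac{1}{2(2\pi\sigma)^4}\sum_{j=1}^M\sum_{l\ge1}\frac1{(l+\kappa j)^4}
=\frac{c_\beta}{\log^2M}+\cO\Big(\frac1{\log^3M}\Big).
\end{equation*}
For $|u|\le\sigma$, expanding the logarithm of (\ref{pi}) gives
\begin{equation*}
\log\E e^{iuS_M/\sigma}=-\frac{u^2}{2}-\epsilon u^4-r(u),\qquad 0\le r(u)\le Cu^6\sigma^{-6}.
\end{equation*}
So in this range
\begin{equation*}
\E e^{iuS_M/\sigma}=e^{-u^2/2}\big(1-\epsilon u^4+\cO((u^6+u^8)\sigma^{-6})\big).
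\end{equation*}
By Lemma \ref{prod}(c) and Fourier inversion, the density $g$ of $S_M/\sigma$ equals $\varphi-\epsilon\varphi^{(4)}+\cO(\sigma^{-6})$ uniformly on $\R$. We use this for $|x|\le C\log\sigma$ and the exponential tail bound elsewhere. The result is
\begin{equation*}
\|g-\varphi+\epsilon\varphi^{(4)}\|_1=\cO(\sigma^{-6}\log\sigma),
\end{equation*}
which gives (\ref{ratetv}) and (\ref{ratek}).

Finally, suppose that the normal law with mean $a$ and standard deviation $1+b$ is within Kolmogorov distance $\epsilon$ of $S_M/\sigma$. Then $a,b=\cO(\epsilon)$, and the two distribution functions differ by $-\epsilon\varphi'''(x)+(a+bx)\varphi(x)+o(\epsilon)$. The functions $\varphi'''$, $\varphi$ and $x\varphi$ are linearly independent, so the distance is at least $c\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec3}

In this section constants may depend on $C_0$. We write $X\prec Y$ if, for all $\epsilon',A>0$, we have $\Prob[|X|>n^{\epsilon'}Y]\le n^{-A}$ for large $n$. The variables below have polynomially bounded moments, so such exceptional events do not affect expectations. Set
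\begin{equation*}
\gamma_j=2G^{-1}\Big(\frac{j-1/2}n\Big),\qquad R(z)=(H-z)^{-1},\qquad m(z)=\frac{-z+\sqrt{z^2-4}}2 .
\end{equation*}
We need the following forms of the local semi-circle law, \cite{eyy2,bekyy}.
\begin{enumerate}
\item[(L1)] $\lambda_j-\gamma_j\prec n^{-2/3}\min(j,n+1-j)^{-1/3}$.
\item[(L2)] For fixed $\epsilon',A>0$ and large $n$, with probability at least $1-n^{-A}$ all entries of $R(x+i\eta)$ are bounded by $2$ for $|x|\le3$ and $n^{\epsilon'-1}\le\eta\le1$.
\item[(L3)] Let $u,v$ be deterministic unit vectors and let $z$, with $|z|\le5$, be at distance $d\ge n^{-1/10}$ from $[-2,2]$. Then $\langle u,(R(z)-m(z))v\rangle\prec d^{-1}n^{-1/2}$.
\end{enumerate}
Write $\gamma_k=2\cos\theta$ with $0<\theta<\pi$. The next theorem is the main result of \cite{lx}, with a weakened error term.

\begin{theorem}[Landon, Xian]\label{lx}
Let $\lambda(T)$ and $\mu(T)$ be the ordered solutions of
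\begin{equation*}
\ud x_i=\sqrt{\frac2{\beta n}}\,\ud B_i+\Big(\frac1n\sum_{j\ne i}\frac1{x_i-x_j}-\frac{x_i}2\Big)\ud T
\end{equation*}
driven by the same Brownian motions and started from the eigenvalues of two independent Wigner matrices. Then, with $z_0=2\cosh(T/2+i\theta)$ and uniformly in $1\le k\le n$ and $0<T<1$,
\begin{equation*}
\lambda_k(T)-\mu_k(T)-\frac1{n\sin\theta}\im\sum_{j=1}^n\frac{\lambda_j(0)-\mu_j(0)}{\gamma_j-z_0}
\prec\frac1{n^2T^3\sin\theta}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $\ell$ is large. Let $T=n^{-\epsilon}$, and write $\cO_*(x)$ for a quantity that is $\prec T^{-C}x$ with an absolute constant $C$. We fix $\epsilon>0$ so small that all these factors $T^{-C}$ are at most $n^{1/100}$.

Let $H'$ be a Gaussian Wigner matrix. By \cite[Lemma 3.4]{eyy1} there is an independent Wigner matrix $\hat H$ with the following property. The coordinates of $H_T=e^{-T/2}\hat H+\sqrt{1-e^{-T}}H'$ have the same first three moments as those of $H$, and the fourth moments differ by $\cO(Tn^{-2})$. Start $\lambda$ from $\hat H$ and $\mu$ from $H'$. Then $\lambda(T)$ is distributed as the spectrum of $H_T$, and $\mu(T)$ as that of $H'$.

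Let $U_0$, $U$ and $U'$ be the images of $\lambda_k(H)$, $\lambda_k(T)$ and $\mu_k(T)$ under the map $x\mapsto\pi^{-1}n\sin\theta\,(x-\gamma_k)$. All three are $\prec1$ by (L1), and $U'$ has the law of $Y_k+d_\beta(t)$.

\medskip
\textbf{Step I (comparison of $U_0$ and $U$)}: Let $\eta=T^{1/10}/n$ and $|x|\le3$. Let $g$ decrease smoothly from $1$ to $0$ on $[x,x+\eta]$, with $g^{(r)}=\cO(\eta^{-r})$. Let $\Phi$ increase smoothly from $0$ to $1$ on $[k-1,k]$. Then
\begin{equation*}
\mathbf 1[\lambda_k\le x]\le\Phi(\tr g(H))\le\mathbf 1[\lambda_k\le x+\eta].
\end{equation*}
If $u_i$ are the eigenvectors, $\partial_\iota=\partial/\partial h_\iota$ and $i_{r+1}=i_1$, then
\begin{equation*}
\partial_\iota^r\tr g(H)=(r-1)!\sum_{i_1,\ldots,i_r}g'[\lambda_{i_1},\ldots,\lambda_{i_r}]\prod_{j=1}^r\langle u_{i_j},E_\iota u_{i_{j+1}}\rangle .
\end{equation*}
Since $g'$ is supported in $[x,x+\eta]$, the divided difference is bounded by $C\prod_j(|\lambda_{i_j}-x|+\eta)^{-1}$. A dyadic decomposition and (L2) give
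\begin{equation*}
|\partial_\iota^r\tr g(H)|\le C\max_a\Big(\sum_i\frac{|u_i(a)|^2}{|\lambda_i-x|+\eta}\Big)^r\prec(n\eta)^{-r},\qquad r\le5.
\end{equation*}
By the resolvent identity, this bound holds simultaneously for all values of $h_\iota$ in $[-n^{-2/5},n^{-2/5}]$.

Now replace the coordinates of $H$ by those of $H_T$ one at a time, with a Taylor expansion of order four at each replacement. In total, $\E\Phi(\tr g(H))$ changes by at most $n^{o(1)}(T+n^{-1/2})(n\eta)^{-5}\le T^{1/3}$. So the L\'evy distance between $U_0$ and $U$ is $\cO(T^{1/10})$. Since $U_0,U\prec1$, their means and variances also differ by $\cO(n^{-c})$.

\medskip
\textbf{Step II (comparison of $U$ and $U'$)}: Define $f$ by
\begin{equation*}
f(2\cos x)=\sum_{r\ge1}f_r\cos rx,\qquad f_r=\frac{2}{\pi r}\,e^{-rT/2}\sin r\theta .
\end{equation*}
It is analytic inside the ellipse through $z_0$ with foci $\pm2$, and summing the series shows that $\pi f'(x)=\im(x-z_0)^{-1}$ for real $x$. Let $\Gamma$ be the ellipse $\{2\cosh(T/4+ix)\}$ with the two arcs $|\im z|<n^{-2}$ removed. Its distance to $[-2,2]$ is at least $cT^2$. Set
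\begin{equation*}
F(H)=-\frac1{2\pi i}\int_\Gamma f(z)\tr R(z)\,\ud z,
\end{equation*}
and let $\zeta=F(\hat H)-\E F(\hat H)$ and $\zeta'=F(H')-\E F(H')$. By Cauchy's formula and (L1),
\begin{equation*}
F(H)=\sum_j\big(f(\gamma_j)+f'(\gamma_j)(\lambda_j-\gamma_j)\big)+\cO_*(n^{-1})
\end{equation*}
for any Wigner matrix. Hence $\zeta,\zeta'=\cO_*(1)$, and Theorem \ref{lx} gives
\begin{equation}\label{hom}
U-a-\zeta=U'-\zeta'+\cO_*(n^{-1}),\qquad a=\E F(\hat H)-\E F(H').
\end{equation}
Note that $U-\zeta$ is independent of $\zeta'$, and $U'-\zeta'$ is independent of $\zeta$.

\medskip
\textbf{Step III (the laws of $\zeta$ and $\zeta'$)}: We claim that for $|\tau|\le1/T$
\begin{equation}\label{lss}
\E e^{i\tau\zeta}=e^{-(v+b)\tau^2/2}+\cO(n^{-1/3}),\qquad
\E e^{i\tau\zeta'}=e^{-v\tau^2/2}+\cO(n^{-1/3}).
\end{equation}
Here $v=(2\beta)^{-1}\sum_rrf_r^2$ and $b=s_4f_2^2/4$, and $s_4=\cO(1)$ is the sum of the fourth cumulants of the off-diagonal coordinates of $\hat H$. From $\sin\theta\le|\sin r\theta|+|\sin(r+1)\theta|$ we get $v\ge c\sin^2\theta\log(1/T)$. Also $|b|\le C\sin^2\theta$. Thus $|b|\le v/2$ for large $n$.

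The calculation is that of \cite[Section 4]{ls}. We repeat it because $f'$ is there assumed to vanish near the edges. Let $R$ be the resolvent of $\hat H=\sum\hat h_\iota E_\iota$ at a point $z$ on or near $\Gamma$. Set $\mathsf e=e^{i\tau\zeta}$, $\mathsf e^\circ=\mathsf e-\E\mathsf e$ and $g_r=\tr(E_\iota R)^r$. Then $\partial_\iota g_r=-rg_{r+1}$ and $\partial_\iota\tr R=-\partial_zg_1$. For off-diagonal $E_\iota$, (L3) gives
\begin{gather*}
g_1,\quad g_2-m^2,\quad g_4-\tfrac12m^4,\quad \partial_\iota F,\quad \partial_\iota^2F-f_2\ =\ \cO_*(n^{-1/2}),\\
g_3=\tfrac32m^2g_1+\cO_*(n^{-1}).
\end{gather*}
From $z\tr R=\sum_\iota\hat h_\iota g_1-n$ and the cumulant expansion,
\begin{equation*}
z\,\E[\mathsf e^\circ\tr R]=\sum_\iota\sum_{r=1}^3\frac{\mathrm{cum}_{r+1}(\hat h_\iota)}{r!}\,\E\,\partial_\iota^r(\mathsf e^\circ g_1)+\cO_*(n^{-1/2}).
\end{equation*}
For the remainder we used that the fourth derivatives are $\cO_*(1)$, uniformly for $|\hat h_\iota|\le n^{-2/5}$. By (L1), the terms with $r=1$ add up to
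\begin{multline*}
-\frac1n\E\Big[\mathsf e^\circ\Big((\tr R)^2+\Big(\frac2\beta-1\Big)\tr R^2\Big)\Big]+\frac{2i\tau}{\beta n}\E\Big[\mathsf e\sum_\iota g_1\partial_\iota F\Big]\\
=-2m\,\E[\mathsf e^\circ\tr R]+\frac{2i\tau}\beta\,\E\mathsf e\int_{-2}^2\frac{f'(x)}{x-z}\frac{\sqrt{4-x^2}}{2\pi}\,\ud x+\cO_*(n^{-1}).
\end{multline*}
The integral equals $-\frac12\sum_rrf_r(-m)^r$.

For $r=2,3$ the diagonal $E_\iota$ contribute $\cO_*(n^{-1/2})$. For off-diagonal $E_\iota$, the derivative $\partial_\iota^2(\mathsf e^\circ g_1)$ is, up to $\cO_*(n^{-1})$, a combination of $g_1$ and $\partial_\iota F$ with coefficients that are $\cO_*(1)$ and do not depend on $\iota$. The sum of $\mathrm{cum}_3(\hat h_\iota)g_1$ over these $\iota$ is $\tr BR$, where $B$ is deterministic, has zero diagonal and has columns of norm $\cO(1/n)$. This trace is $\cO_*(n^{-1/2})$ by (L3). Integrating over $\Gamma$ gives the same bound with $\partial_\iota F$ in place of $g_1$. So the terms with $r=2$ add up to $\cO_*(n^{-1/2})$.

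For $r=3$ we have $\E\,\partial_\iota^3(\mathsf e^\circ g_1)=-3i\tau f_2m^2\,\E\mathsf e+\cO_*(n^{-1/2})$. Altogether,
\begin{equation*}
(z+2m)\,\E[\mathsf e^\circ\tr R]=-i\tau\,\E\mathsf e\,\Big(\frac1\beta\sum_{r\ge1}rf_r(-m)^r+\frac{s_4}2f_2m^2\Big)+\cO_*(n^{-1/2}).
\end{equation*}
Over the full ellipse, $\frac1{2\pi i}\oint f\,(-m)^r(z+2m)^{-1}\ud z=f_r/2$. Therefore
\begin{equation*}
\partial_\tau\E\mathsf e=i\,\E[\mathsf e^\circ F]=-(v+b)\,\tau\,\E\mathsf e+\cO_*(n^{-1/2}).
\end{equation*}
This gives the first half of (\ref{lss}), and the second half is the case $s_4=0$. Taking real parts in (\ref{lss}) at $\tau=n^{-1/12}$, we also find $\var(\zeta)-\var(\zeta')=b+\cO(n^{-c})$.

\medskip
\textbf{Step IV (conclusion)}: Set $V=U-a-d_\beta(t)$ and $M'=\lceil Me^{\beta\pi^2b}\rceil\asymp\ell$. By (\ref{hom}), independence, Theorem \ref{th2} and (\ref{sigma}),
\begin{equation*}
\E V=\cO(\ell^{-c}),\qquad \var(V)=\var(Y_k)+b+\cO(n^{-c})=\sigma_{M'}^2+\cO(\ell^{-c}).
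\end{equation*}
Let $\chi$ be the characteristic function of $U'-\zeta'-d_\beta(t)$. For $|\tau|\le1/T$, (\ref{hom}) and (\ref{lss}) give
\begin{equation*}
\E e^{i\tau V}=\chi(\tau)e^{-(v+b)\tau^2/2}+\cO(n^{-1/3}),\qquad
\E e^{i\tau Y_k}=\chi(\tau)e^{-v\tau^2/2}+\cO(n^{-1/3}).
\end{equation*}

Let $|\tau|\le1$. Then $\E e^{i\tau V}$ and $e^{-b\tau^2/2}\E e^{i\tau Y_k}$ differ by $\cO(n^{-1/3})$, and trivially also by $\cO(n|\tau|)$. By (\ref{wass}) and Lemma \ref{prod}(a), the second of them equals $\E e^{i\tau S_{M'}}+\cO(|\tau|\ell^{-c})$.

Let $1\le|\tau|\le1/T$. Since $v+b\ge v/2$ and $|\chi|\le1$, Theorem \ref{th2} and Lemma \ref{prod}(c) give
\begin{equation*}
|\E e^{i\tau V}|\le|\E e^{i\tau Y_k}|^{1/2}+Cn^{-1/6}\le C\ell^{-c},
\end{equation*}
and $|\E e^{i\tau S_{M'}}|\le C\ell^{-c}$ as well.

Esseen's smoothing inequality with cutoff $\ell^\epsilon$ now yields $\dk(V,S_{M'})=\cO(\ell^{-c})$. By Step I, this estimate and those for the mean and variance remain true with $U_0$ in place of $U$. Hence
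\begin{equation*}
\dk(\lambda_k,N(\lambda_k))=\dk(S_{M'},N(S_{M'}))+\cO(\ell^{-c}).
\end{equation*}
The right-hand side was calculated in the proof of Theorem \ref{th1}.
\end{proof}

\section{The distribution function of $x_k$}\label{sec4}

The circular Jacobi ensemble with parameter $\delta\ge0$ has density proportional to
\begin{equation}\label{cj}
\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta\prod_{l}|1-e^{i\theta_l}|^{2\delta},\qquad 0<\theta_1<\ldots<\theta_n<2\pi .
\end{equation}
In the variables $x_l=-\sqrt{\delta/\kappa}\,\cot(\theta_l/2)$ the density is proportional to
\begin{equation*}
\prod_{j<l}|x_j-x_l|^\beta\prod_l\big(1+\kappa x_l^2/\delta\big)^{-\delta-\kappa(n-1)-1}.
\end{equation*}
For fixed $n$ this law tends to (\ref{gbe}) in total variation as $\delta\to\infty$, by dominated convergence. So we look for estimates that are uniform in $\delta$. We start from the following theorem of \cite{kn}, in the form given in \cite{ki}.

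\begin{theorem}[Killip, Nenciu]\label{kn}
Let $\eta,\alpha_1,\alpha_2,\ldots$ be independent. Let $\eta$ be uniform on $(0,2\pi)$ and let $\alpha_j$ have density $\frac{\kappa j}\pi(1-|\alpha|^2)^{\kappa j-1}$ on the unit disc. Define polynomials in $z$ by $U_0=z$, $W_0=1$ and
\begin{equation}\label{szego}
U_j=z(U_{j-1}-\bar\alpha_jW_{j-1}),\qquad W_j=W_{j-1}-\alpha_jU_{j-1}.
\end{equation}
Then $Z_n:=W_{n-1}-e^{-i\eta}U_{n-1}=\prod_{l=1}^n(1-ze^{-i\theta_l})$, where the $\theta_l$ have the law (\ref{cj}) with $\delta=0$.
\end{theorem}

For $|z|\le1$ the recursion preserves each of the conditions $|U|<|W|$ and $|U|\le|W|\neq0$. At $z=e^{i\theta}$ we have $U_j/W_j=e^{i\psi_j(\theta)}$, where $\psi_0(\theta)=\theta$ and
\begin{equation}\label{psi}
\psi_j(\theta)=\psi_{j-1}(\theta)+\theta-2\arg\big(1-\alpha_je^{i\psi_{j-1}(\theta)}\big)
=(j+1)\theta-2\im\log W_j(e^{i\theta}).
\end{equation}
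Here $\arg$ is the principal value and $\log W_j(0)=0$.

Set $\gamma_j=\alpha_je^{i\psi_{j-1}(0)}$, and let $\chi\in(0,2\pi)$ be $\eta-\psi_{n-1}(0)$ modulo $2\pi$. By rotation invariance these variables are independent and have the same laws as $\alpha_j$ and $\eta$. Moreover,
\begin{equation*}
W_j(1)=\prod_{i\le j}(1-\gamma_i),\qquad Z_n(1)=W_{n-1}(1)(1-e^{-i\chi}).
\end{equation*}
As in \cite{bnr}, let $\Prob_\delta$ be the measure under which the $\gamma_j$ and $\chi$ are independent, with their laws reweighted by $|1-\gamma_j|^{2\delta}$ and $|1-e^{i\chi}|^{2\delta}$. Under $\Prob_\delta$ the $\theta_l$ have the law (\ref{cj}). The function $\omega_j(\theta)=\psi_j(\theta)-\psi_j(0)$ is continuous and increasing, so
\begin{equation}\label{count}
\theta_k\le\theta\iff\omega_{n-1}(\theta)\ge\chi+2\pi(k-1).
\end{equation}

For $w$ in the upper half plane, let $\Lambda_w$ be the increasing homeomorphism of $\R$ that fixes every point of $2\pi\Z$ and satisfies
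\begin{equation*}
e^{i\Lambda_w(\omega)}=\frac{u-w}{u-\bar w},\qquad u=-\cot\frac\omega2 .
\end{equation*}
It commutes with translation by $2\pi$, and on $(0,2\pi)$ it equals $2\pi+2\arg(u-w)$. The map $\Lambda_i$ is the identity.

From now on $\delta$ is a positive integer, and $\theta\in(0,2\pi)$ is such that $y=-\cot(\theta/2)$ lies in $[-1,1]$. We define functions of a real variable $p$, on the half-line where $p>0$ and $P>y^2\delta^2$:
\begin{gather*}
q=p+\delta,\qquad P=q^2-\delta^2,\qquad \Delta=\sqrt{P-y^2\delta^2},\qquad h=\frac q{\Delta^2},\\
a=\arg(yq+i\Delta),\qquad b=\arg(y\delta+i\Delta),\qquad w=\frac{y\delta+i\Delta}{q+\delta},\\
K=\frac{4q\Delta^3}{\sqrt P\,(q+\Delta)^2},\qquad
m=\frac2\kappa(\pi p-qa+\delta b)+2(\pi-a)+\Big(1+\frac1\kappa\Big)\Big(b-\frac\pi2\Big).
\end{gather*}
A subscript $j$ means that $p=\kappa j$, and a dot means $\ud/\ud p$. The identities we need are collected in Appendix B. In particular, $K$ increases from $0$ to $\infty$, $\dot K\le12$ and $h\le4/K$. The phase that we study is
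\begin{equation*}
\Theta_j=\phi_j+\psi_j(0),\qquad\text{where}\quad\phi_j=\Lambda_{w_j}(\omega_j(\theta)).
\end{equation*}
The next lemma is proved in Section \ref{sec5}.

\begin{lemma}\label{phase}
There are $K_*$ and $C$, depending only on $\beta$, with the following property. If $K_J\ge K_*$ and $|\kappa M-K_J|\le K_J^{3/4}$, then under $\Prob_\delta$
\begin{equation*}
\dk(\Theta_J-m_J,\,2\pi S_M)\le CK_J^{-1/20}.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cdf}]
We may assume that $M$ is large. Fix $n$, $k$ and $s$, take $y=s\sqrt{2\kappa n/\delta}$ and let $\delta\to\infty$. Then $\Prob_\delta[\theta_k\le\theta]\to\Prob[x_k\le s\sqrt{2n}]$. By (\ref{count}), the event $\theta_k\le\theta$ is the same as
\begin{equation}\label{event}
\Theta_{n-1}-m_{n-1}\ge2\pi(k-1)+\Lambda_{w_{n-1}}(\chi)+\psi_{n-1}(0)-m_{n-1}.
\end{equation}

Since $\cos b=y\delta/\sqrt P$ and $\cot a=(1+p/\delta)\cot b$, we have
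\begin{equation*}
b_n\to\arccos s,\qquad \delta(a_n-b_n)\to-\kappa ns\sqrt{1-s^2},\qquad K_n\to8\kappa n(1-s^2)^{3/2}.
\end{equation*}
So Lemma \ref{phase} applies with $J=n-1$ when $\delta$ is large. The first term of $m_n$ tends to $2n(\pi-\arccos s+s\sqrt{1-s^2})=2\pi nG(s)$. By (\ref{B2}) and (\ref{B4}), $m_{n-1}=m_n-2(\pi-a_n)+\cO(1/M)$ and $b_{n-1}=b_n+\cO(1/M)$. Hence, for large $\delta$,
\begin{equation*}
m_{n-1}-2b_{n-1}-2\pi(k-1)=2\pi\big(nG(s)-k+\tfrac12-d_\beta(s)\big)+\cO(1/M).
\end{equation*}

It remains to control the random terms on the right of (\ref{event}). As $\delta\to\infty$ each $\gamma_j$ tends to $-1$ in probability, so $\psi_{n-1}(0)\to0$ in probability. The variable $u=-\cot(\chi/2)$ has density proportional to $(1+u^2)^{-\delta-1}$, so $\E_\delta u^2=1/(2\delta-1)$. Also
\begin{equation*}
|\Lambda_w(\chi)-2b|=2|\arg(1-u/w)|\le C|u|/|w|,\qquad |w|^2=p/(p+2\delta).
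\end{equation*}
For large $\delta$ the second moment of $\Lambda_{w_{n-1}}(\chi)-2b_{n-1}$ is thus at most $C/n\le C/M$.

It follows that, outside an event of probability $\cO(M^{-1/2})$, the right-hand side of (\ref{event}) equals
\begin{equation*}
-2\pi\big(nG(s)-k+\tfrac12-d_\beta(s)\big)+\cO(M^{-1/4}).
\end{equation*}
Since $S_M$ is symmetric and has a bounded density, Lemma \ref{phase} completes the proof.
\end{proof}

\section{The characteristic function of the phase}\label{sec5}

We shall show that the characteristic function of $\Theta_j-m_j$ evolves like that of a Gaussian random walk, with summable errors. Its value at $j=\infty$ comes from the following lemma, which is proved in Section \ref{sec6}. No uniformity in $\delta$ or $\theta$ is needed here.

\begin{lemma}\label{fh}
Fix $\delta$, $\theta$ and a non-integer $\tau$ with $\tau^2\le\kappa/4$. Then
\begin{equation*}
\lim_{j\to\infty}\frac{\E_\delta\,e^{i\tau(\psi_j(\theta)-(j+1)\theta)}}{\Pi_j(\tau)}=e^{i\tau\delta(\theta-\pi)/\kappa}.
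\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{phase}]
Take $K_*$ large and let $j_0$ be the first index with $K_{j_0}\ge K_*$. Then $K_{j_0}\le K_*+12\kappa$. For $p\ge\kappa j_0$, $h$ is small and $p$ is large, by (\ref{B3}).

Call a function of $p$ \emph{tame} if it is $\cO(1)$ and its derivative is $\cO(h)$, uniformly in $\delta$ and $y$. Sums and products of tame functions are tame. By Appendix B, the functions $e^{\pm ia}$, $e^{\pm ib}$, $\delta/q$, $p/q$ and $\Delta/q$ are tame. The logarithmic derivatives of $h$, $K$, $\sin b$ and $\im w$ are $\cO(h)$, so these four change by a factor $1+\cO(h)$ from one index to the next.

\medskip
\textbf{Step I (the recursion)}: Let $j>j_0$ and $p=\kappa j$. We drop the subscript $j$ where possible. Define $A$, $B$ and $T$ by
\begin{equation*}
B+iA=i\,\frac{1+\bar\gamma_j}{1-\bar\gamma_j},\qquad B=(1+A)T .
\end{equation*}
Then $1-\bar\gamma_j=2/((1+A)(1-iT))$, and (\ref{psi}) gives
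\begin{equation}\label{rec0}
\psi_j(0)=\psi_{j-1}(0)+2\arctan T,\qquad \omega_j=\theta+\Lambda_{B+iA}(\omega_{j-1}).
\end{equation}
To see the second formula, note that $\omega+2\arg(1-\gamma_j)-2\arg(1-\gamma_je^{i\omega})$ and $\Lambda_{B+iA}(\omega)$ both vanish at $0$. Both lift the automorphism of the disc that fixes $1$ and sends $\bar\gamma_j$ to $0$.

Under $\Prob_\delta$ the density of $(A,T)$ is proportional to
\begin{equation}\label{AT}
A^{p-1}(1+A)^{-2q-1}\,(1+T^2)^{-q-1}.
\end{equation}
So $A$ is a ratio of independent gamma variables with shapes $p$ and $q+\delta+1$, and $T$ is an independent Student variable with $\E T^2=1/(2q-1)$. In particular $\E A=p/(q+\delta)=|w|^2$. The variables $X_1=A/|w|^2-1$ and $X_2=B/|w|$ are centred and uncorrelated, and
\begin{equation}\label{iso}
\E X_1^2=\E X_2^2=\frac{2q}{p(q+\delta-1)}=2h\sin^2b\,(1+\cO(h)).
\end{equation}
The $L^4$ norms of $X_1$, $X_2$ and $T$ are $\cO(p^{-1/2})=\cO(\sqrt h\,\sin b)$.

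We use three properties of $\Lambda$, which are checked in Appendix B. The first two hold for all $w$ and $w'$, and the third for $w=w(p)$:
\begin{gather}
\Lambda_{w}\circ\Lambda_{B+iA}=\Lambda_{Aw+B},\label{L1}\\
\Lambda_{w'}=\Lambda_w+2\arg\Big(1+\frac{w'-w}{2i\im w}\,\big(1-e^{-i\Lambda_w}\big)\Big),\label{L2}\\
\Lambda_w(\omega+\theta)=\Lambda_{w/|w|^2}(\omega)+2(\pi-a).\label{L3}
\end{gather}
By (\ref{rec0}), (\ref{L3}) and (\ref{L1}) we have $\phi_j=2(\pi-a)+\Lambda_{w^*}(\omega_{j-1})$, where $w^*=w+|w|(X_1e^{ib}+X_2)$. Then (\ref{L2}) gives
\begin{equation*}
\phi_j=\phi_{j-1}+2(\pi-a)+D',\qquad \Theta_j=\Theta_{j-1}+2(\pi-a)+D,
\end{equation*}
where
\begin{equation*}
D'=2\arg\big(1+\xi(1-e^{-i\phi_{j-1}})\big),\quad D=D'+2\arctan T,\quad
\xi=\frac{w^*-w_{j-1}}{2i\im w_{j-1}}.
\end{equation*}

\medskip
\textbf{Step II (one increment)}: In this step $\E$ is the expectation over $\gamma_j$, with $\phi=\phi_{j-1}$ held fixed. Set
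\begin{equation*}
\xi_0=\frac{X_1e^{ib}+X_2}{2i\sin b},\qquad
N=2\im\xi_0+\frac{\sqrt P}qX_2=-\frac{X_1\cos b+(1-\Delta/q)X_2}{\sin b}.
\end{equation*}
The $L^4$ norms of $\xi$ and $\xi_0$ are $\cO(\sqrt h)$. The $L^2$ norms of $\xi-\xi_0$ and $2T-\sqrt PX_2/q$ are $\cO(h)$. By (\ref{iso}) and (\ref{B2}) we have, up to errors $\cO(h^2)$,
\begin{gather*}
\E\xi=\frac{\kappa h}2\Big(1+\frac{ip}qe^{ib}\sin b\Big),\qquad
\E\xi_0^2=-he^{ib}\cos b,\qquad \E|\xi_0|^2=h,\\
\E N^2=2h\big(\cos^2b+(1-\Delta/q)^2\big),\qquad
\E N\xi_0=ih\big(e^{ib}\cos b+1-\Delta/q\big).
\end{gather*}
For all $z\ne-1$, $\arg(1+z)$ is $\cO(|z|)$, equals $\im z+\cO(|z|^2)$, and equals $\im(z-z^2/2)+\cO(|z|^3)$. Since $T$ is symmetric, it follows that $\E|D|^3=\cO(h^{3/2})$ and
\begin{align*}
\E D&=2\im\big[(1-e^{-i\phi})\E\xi\big]-\im\big[(1-e^{-i\phi})^2\E\xi_0^2\big]+\cO(h^{3/2}),\\
\E D^2&=\E\big(N-2\im(e^{-i\phi}\xi_0)\big)^2+\cO(h^{3/2}).
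\end{align*}
The main terms are trigonometric polynomials of degree two in $\phi$. By (\ref{B2}), their constant coefficients are, up to $\cO(h^2)$,
\begin{equation*}
2\im\E\xi-\im\E\xi_0^2=\kappa(\dot b-\dot a)+\dot b,\qquad
\E N^2+2\E|\xi_0|^2=2\dot K/K .
\end{equation*}
By (\ref{B4}), the first of these is $m_j-m_{j-1}-2(\pi-a)+\cO(h^2)$. The coefficients of $e^{\pm2i\phi}$ come only from $\E\xi_0^2$, so they contain the factor $\cos b$.

Set $\varrho(\tau)=|\tau|(1+|\tau|)^3$. Taylor's formula now gives, for all real $\tau$,
\begin{equation}\label{step}
\E e^{i\tau(\Theta_j-\Theta_{j-1}-m_j+m_{j-1})}
=1-\tau^2\frac{\dot K}K+\sum_{0<|l|\le2}c_le^{il\phi}+\cO\big(\varrho(\tau)h^{3/2}\big).
\end{equation}
Here $c_{\pm1}=hg_{\pm1}$ and $c_{\pm2}=hg_{\pm2}\cos b$, and each $g_l$ is a combination of $\tau$ and $\tau^2$ with tame coefficients.

\medskip
\textbf{Step III (the oscillating terms)}: Set
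\begin{equation*}
F_j^l=\E_\delta\,e^{i\tau(\Theta_j-m_j)+il\phi_j},\qquad |l|\le2 .
\end{equation*}
The conditional means and second moments of $D$ and $D'$ are $\cO(h)$. Together with (\ref{step}), this gives
\begin{align*}
F_j^0&=\Big(1-\tau^2\frac{\dot K}K\Big)F_{j-1}^0+\sum_{0<|l|\le2}c_lF_{j-1}^l+\cO\big(\varrho(\tau)h^{3/2}\big),\\
F_j^l&=e^{-2ila}F_{j-1}^l+\cO\big((1+|\tau|)^2h\big).
\end{align*}
By (\ref{B1}), the equations $(1-e^{-2ila})r_l=c_l$ are solved by
\begin{equation*}
r_{\pm1}=\pm\frac h{\sin b}\cdot\frac{\sqrt{1+y^2}\,e^{\pm ia}g_{\pm1}}{2i},\qquad
r_{\pm2}=\pm\frac h{\sin b}\cdot\frac{(1+y^2)\,\delta\,e^{\pm2ia}g_{\pm2}}{4iq}.
\end{equation*}
Note that the factor $\cos b$ has cancelled the resonance at $a=\pi/2$. By (\ref{B3}), $|r_l|\le C(|\tau|+\tau^2)/K$ and $|\dot r_l|\le C(|\tau|+\tau^2)h/K$.

Set $\widetilde F_j=F_j^0+\sum_{0<|l|\le2}r_l(\kappa j)F_j^l$ and $\nu=\tau^2/\kappa$. We have $h\le4/K$ and
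\begin{equation*}
(K_{j-1}/K_j)^\nu=1-\tau^2\dot K/K+\cO(\varrho(\tau)h^2).
\end{equation*}
The two recursions therefore combine to
\begin{equation}\label{main}
\widetilde F_j=\Big(\frac{K_{j-1}}{K_j}\Big)^{\nu}\widetilde F_{j-1}+\cO\big(\varrho(\tau)h_jK_j^{-1/2}\big),\qquad
\widetilde F_j-F_j^0=\cO\big(\varrho(\tau)/K_j\big).
\end{equation}
The function $hK^{-1/4}$ is decreasing and at most $\dot KK^{-5/4}$. Hence
\begin{equation}\label{sum}
\sum_{j>J}h_jK_j^{-1/4}\le CK_J^{-1/4},\qquad J\ge j_0 .
\end{equation}

\medskip
\textbf{Step IV (summation)}: We claim that for all real $\tau$
\begin{equation}\label{cf}
|F_J^0-\Pi_M(\tau)|\le C\varrho(\tau)K_J^{-1/4}.
\end{equation}

Suppose first that $\nu>1/4$. Iterate (\ref{main}) from $j_0$ to $J$, using $(K_j/K_J)^\nu\le(K_j/K_J)^{1/4}$ and (\ref{sum}). This gives $|F_J^0|\le C\varrho(\tau)K_J^{-1/4}$. By Lemma \ref{prod}(b) and $|\Pi_M|\le1$, the same bound holds for $\Pi_M(\tau)$.

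Suppose next that $\nu\le1/4$. By continuity we may assume that $\tau$ is not an integer. By (\ref{main}) and (\ref{sum}), $K_j^\nu\widetilde F_j$ converges to a limit $L$, and
\begin{equation*}
|K_J^\nu\widetilde F_J-L|\le C\varrho(\tau)K_J^{\nu-1/2}.
\end{equation*}
To find $L$, keep $\delta$ and $\theta$ fixed and let $j\to\infty$. With constants that may now depend on $\delta$, we have $a_j=\pi-\theta/2+\cO(j^{-2})$, $b_j=\pi/2+\cO(1/j)$ and $w_j=i+\cO(1/j)$. Hence
\begin{equation*}
m_j=(j+1)\theta+\frac\delta\kappa(\theta-\pi)+\cO(1/j),\qquad \Theta_j=\psi_j(\theta)+\cO(1/j),
\end{equation*}
and $K_j/(\kappa j)\to1$. Lemma \ref{fh} and Lemma \ref{prod}(a) show that $L=\Psi(\tau)$. Thus, uniformly in $\delta$ and $\theta$,
\begin{equation*}
F_J^0=K_J^{-\nu}\Psi(\tau)+\cO\big(\varrho(\tau)K_J^{-1/2}\big).
\end{equation*}
Lemma \ref{prod}(a) and the assumption on $M$ now give (\ref{cf}).

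Finally, Esseen's smoothing inequality with cutoff $Q\ge1$ and (\ref{cf}) give
\begin{equation*}
\dk(\Theta_J-m_J,2\pi S_M)\le CQ^4K_J^{-1/4}+C/Q .
\end{equation*}
Take $Q=K_J^{1/20}$.
\end{proof}

\section{The phase at infinity}\label{sec6}

Lemma \ref{fh} is a Fisher--Hartwig formula with one root singularity and one jump. Far more general formulas for the circular $\beta$-ensemble, with jump parameters near zero, were recently obtained by Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{cmnn}, using multiplicative chaos. Our $\delta$ is an integer, and this allows a short direct proof. Step II below uses the loop equation in the manner of \cite{jo}.

\begin{proof}[Proof of Lemma \ref{fh}]
In this proof $\E$ refers to the unweighted measure of Theorem \ref{kn}, and constants may depend on $\delta$, $\theta$ and $\tau$. By (\ref{rec0}) and (\ref{AT}) with $q=p$, $\psi_j(0)$ has the law of $2\pi S_j$. Set
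\begin{equation*}
\widetilde\E_jX=\frac{\E[Xe^{i\tau\psi_j(0)}]}{\Pi_j(\tau)},\qquad
\mathcal R_j(z)=\frac{\widetilde\E_j|W_j(z)|^{2\delta}}{\E|W_j(z)|^{2\delta}},\qquad
\mathcal R(z)=e^{-2i\tau\delta\arg(1-z)/\kappa}.
\end{equation*}
By Lemma \ref{prod}(a), $\Pi_j(\tau)\ge cj^{-1/4}$.

Replacing each $\alpha_l$ by $e^{il\theta}\alpha_l$ turns $W_j(z)$ into $W_j(e^{i\theta}z)$, so the law of $W_j$ is rotation invariant. By (\ref{psi}), the quotient in the lemma is therefore $\mathcal R_j(e^{-i\theta})$. We must show that it tends to $\mathcal R(e^{-i\theta})$. We first prove that $\mathcal R_j\to\mathcal R$ inside the disc, and then pass to the boundary.

\medskip
\textbf{Step I (moments)}: Let $|z|=r\le1$. Let $e_j$ be the vector with entries
\begin{equation*}
e_j^a=\E|U_j|^{2a}|W_j|^{2\delta-2a},\qquad 0\le a\le\delta .
\end{equation*}
These decrease with $a$. Write
\begin{equation}\label{poly}
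(U-\bar\alpha W)^a(W-\alpha U)^{\delta-a}=\sum_{b=0}^\delta c_{ab}(\alpha)U^bW^{\delta-b}.
\end{equation}
Then $c_{ab}(e^{ix}\alpha)=e^{i(b-a)x}c_{ab}(\alpha)$. Hence $e_j=DN_je_{j-1}$, where $D=\mathrm{diag}(r^{2a})$ and $(N_j)_{ab}=\E|c_{ab}(\alpha_j)|^2\ge0$. We have $N_j=I+\cO(1/j)$ and $(N_j)_{00}=1$, so
\begin{equation*}
e_{j-1}^0\le e_j^0\le e_{j-1}^0+\frac Cje_{j-1}^1,\qquad e_j^1\le r^2e_{j-1}^1+\frac Cje_{j-1}^0 .
\end{equation*}
For fixed $r<1$ this gives first $e_j^1/e_j^0=\cO(1/j)$, and then
\begin{equation}\label{mom}
e_j^0=\cO(1),\qquad e_j^1=\cO(1/j).
\end{equation}
Since $\delta$ is arbitrary and $|Z_n|\le2|W_{n-1}|$, every moment of $|Z_n(z)|$ is bounded in $n$.

Let $\mu$ be the uniform probability measure on $(0,2\pi)$, and set $\nu(g)=\sum_lg(\theta_l)-n\mu(g)$. For $\rho<1$ the function $x\mapsto\log|Z_n(\rho e^{ix})|$ has mean zero. For $l\ge1$, its $l$th Fourier coefficient has modulus $\rho^l|\nu(e^{ilx})|/(2l)$, and this is at most $2\mu(\log^+|Z_n(\rho e^{ix})|)$. So the $L^4$ norm of $\nu(e^{ilx})$ is at most $C_\rho l\rho^{-l}$ for every $\rho<1$. It follows that $\nu(g)$ and $(\nu\otimes\nu)(g)$ are bounded in $L^2$ for real analytic periodic $g$ of one or two variables.

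\medskip
\textbf{Step II (inside the disc)}: Fix $|z|<1$. Set
\begin{gather*}
f(x)=2\delta\log|1-\bar ze^{ix}|,\qquad v(x)=2\delta\arg(1-\bar ze^{ix})+2\delta\arg(1-z),\\
g(x,x')=(v(x)-v(x'))\cot\frac{x-x'}2,\qquad
\mathcal E_u=\exp\sum_{l=1}^n\big(i\tau(\theta_l-\pi)+uf(\theta_l)\big),
\end{gather*}
and $I(u)=\E\mathcal E_u$ for $0\le u\le1$. Up to a constant, $v$ is the conjugate function of $f$. Hence $\int g(x,x')\,\mu(\ud x')=f(x)$. Also $\mu(f)=0$ and $\mu(v)=2\delta\arg(1-z)$.

We integrate by parts along the vector field $\sum_lv(\theta_l)\partial_{\theta_l}$. There are no boundary terms, because $v(0)=v(2\pi)=0$. We get
\begin{equation*}
\E\Big[\mathcal E_u\Big(\sum_l\big((1-\kappa)v'+i\tau v+uf'v\big)(\theta_l)+\frac\kappa2\sum_{l,l'}g(\theta_l,\theta_{l'})\Big)\Big]=0 .
\end{equation*}
The double sum equals $2n\sum_lf(\theta_l)+(\nu\otimes\nu)(g)$. Divide by $n$ and use Step I, noting that $|\mathcal E_u|=|Z_n(z)|^{2\delta u}$. The result is
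\begin{equation*}
\kappa I'(u)=-\big(i\tau\mu(v)+u\,\mu(f'v)\big)I(u)+\cO(1/n).
\end{equation*}
Hence $I(1)=C(z)\mathcal R(z)I(0)+\cO(1/n)$, where $C(z)>0$ does not depend on $\tau$.

Next, $\sum_l(\theta_l-\pi)=-2\im\log Z_n(1)=\psi_{n-1}(0)+\chi-\pi$. By (\ref{mom}) and the Cauchy--Schwarz inequality, replacing $|Z_n(z)|^{2\delta}$ by $|W_{n-1}(z)|^{2\delta}$ changes $I(1)$ by $\cO(n^{-1/2})$. Since $\chi$ is uniform and independent of the $\alpha_j$,
\begin{equation*}
I(0)=\frac{\sin\pi\tau}{\pi\tau}\,\Pi_{n-1}(\tau),\qquad
I(1)=I(0)\,\widetilde\E_{n-1}|W_{n-1}(z)|^{2\delta}+\cO(n^{-1/2}).
\end{equation*}
As $|I(0)|\ge cn^{-1/4}$, we obtain $\widetilde\E_n|W_n(z)|^{2\delta}\to C(z)\mathcal R(z)$. The same argument with $\tau=0$ gives $\E|W_n(z)|^{2\delta}\to C(z)$. Thus $\mathcal R_n(z)\to\mathcal R(z)$.

\medskip
\textbf{Step III (the boundary)}: Let $z=re^{-i\theta}$ with $1/2\le r\le1$. All estimates in this step are uniform in $r$. With $\hat U_j=e^{-i\psi_j(0)}U_j$, the recursion (\ref{szego}) becomes
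\begin{equation*}
\hat U_j=z\,\frac{1-\gamma_j}{1-\bar\gamma_j}\,(\hat U_{j-1}-\bar\gamma_jW_{j-1}),\qquad W_j=W_{j-1}-\gamma_j\hat U_{j-1}.
\end{equation*}
Define $\tilde e_j$ like $e_j$, with $\widetilde\E_j$ in place of $\E$. Let $o_j^+$ be the vector with entries
\begin{equation*}
\widetilde\E_j\big[\hat U_j\overline{W_j}\,|U_j|^{2b}|W_j|^{2\delta-2b-2}\big],\qquad 0\le b<\delta,
\end{equation*}
and define $o_j^-$ in the same way with $\hat U_j\overline{W_j}$ conjugated. Under $\widetilde\E_j$, every monomial of degree $2\delta$ in $\hat U_j$, $W_j$ and their conjugates has mean $\cO(j^{1/4}e_j^0)$.

The functional $\widetilde\E_j$ factorizes over $\gamma_1,\ldots,\gamma_j$. The weight of $\gamma_j$ has mean one and equals $1+\tau(\gamma_j-\bar\gamma_j)+\cO(|\gamma_j|^2+1/j)$. So $\gamma_j$ and $\bar\gamma_j$ get the means $\mp\tau/(\kappa j)+\cO(j^{-3/2})$, and the means of higher monomials in $\gamma_j,\bar\gamma_j$ change by $\cO(j^{-3/2})$. In the squared modulus of (\ref{poly}), terms of degree one in $\alpha,\bar\alpha$ occur only in the products $c_{ab}\overline{c_{ab'}}$ with $|b-b'|=1$. Therefore, for some constant matrices $C^\pm$,
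\begin{align*}
\tilde e_j&=D\Big(N_j\tilde e_{j-1}+\frac1j\sum_\pm C^\pm o_{j-1}^\pm\Big)+\cO(j^{-5/4}e_j^0),\\
(o_j^\pm)_b&=e^{\mp i\theta}r^{2b+1}(o_{j-1}^\pm)_b+\cO(j^{-3/4}e_j^0).
\end{align*}
Set
\begin{equation*}
H^\pm_{ab}=\frac{r^{2a}C^\pm_{ab}}{r^{2a}-e^{\mp i\theta}r^{2b+1}},\qquad
\hat e_j=\tilde e_j+\frac1j\sum_\pm H^\pm o_j^\pm .
\end{equation*}
The matrices $H^\pm$ are bounded, because $e^{i\theta}\ne1$. We get
\begin{equation}\label{ehat}
\hat e_j=DN_j\hat e_{j-1}+\cO(j^{-5/4}e_j^0),\qquad \hat e_j-\tilde e_j=\cO(j^{-3/4}e_j^0).
\end{equation}

For $j\le n$, let $L_j=(L_j^a)_a$ be row number $0$ of $DN_n\cdots DN_{j+1}$. It is non-negative and $L_je_j=e_n^0$. Write $W_n=\mathsf AW_j+\mathsf BU_j$, where $\mathsf A$ and $\mathsf B$ depend on $\alpha_{j+1},\ldots,\alpha_n$. For all complex numbers $U$ and $W$,
\begin{equation*}
\sum_aL_j^a|U|^{2a}|W|^{2\delta-2a}=\E|\mathsf AW+\mathsf BU|^{2\delta}.
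\end{equation*}
Since $\mathsf AW+\mathsf BU\ne0$ whenever $|U|<|W|$, we have $|\mathsf B|\le|\mathsf A|$. Comparing $(U,W)=(1,1)$ with $(0,1)$ gives $\sum_aL_j^a\le4^\delta L_j^0$, and hence $e_j^0\sum_aL_j^a\le4^\delta e_n^0$.

Now multiply the recursion in (\ref{ehat}) by $L_j$, sum over $J<j\le n$ and divide by $e_n^0=L_Je_J$. This gives
\begin{equation*}
\mathcal R_n(z)=\frac{L_J\tilde e_J}{L_Je_J}+\cO(J^{-1/4}),\qquad n\ge J .
\end{equation*}
The fraction is a convex combination of the numbers $\tilde e_J^a/e_J^a$. These do not depend on $n$, and each of them tends to $\mathcal R_J(e^{-i\theta})$ as $r\to1$, since $|U_J|=|W_J|$ on the circle. Let first $n\to\infty$, using Step II, and then $r\to1$. We conclude that $\mathcal R_J(e^{-i\theta})=\mathcal R(e^{-i\theta})+\cO(J^{-1/4})$.
\end{proof}

\section*{Appendix}

\subsection*{A: Proof of Lemma \ref{prod}}

Cauchy's beta integral and the product formula for the gamma function give
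\begin{equation*}
\pi_j(\tau):=\E e^{2i\tau\vartheta_j}
=\frac{\Gamma(1+\kappa j)^2}{\Gamma(1+\kappa j+\tau)\Gamma(1+\kappa j-\tau)}
=\prod_{l\ge1}\Big(1-\frac{\tau^2}{(l+\kappa j)^2}\Big),
\end{equation*}
which proves (\ref{pi}).

If $\tau^2\le\kappa/4$, then $|\tau|\le(1+\kappa)/4$ and $\log\pi_j(\tau)=-\tau^2/(\kappa j)+\cO(\tau^2/j^2)$. Summing over $j$ gives (a).

For (b), use $0<\pi_j(\tau)\le\exp(-\tau^2/(1+\kappa j))$ when $\kappa j\ge|\tau|$, and $|\pi_j(\tau)|\le1$ otherwise.

The density of $\vartheta_j$ is unimodal with maximum $\cO(\sqrt j)$, so $|\pi_j(\tau)|\le C_1\sqrt j/|\tau|$. For $|\tau|\ge2C_1\sqrt M$ we use the resulting bound $|\Pi_M(\tau)|\le(C_1\sqrt M/|\tau|)^M$. For smaller $|\tau|$ and large $M$, (b) gives $|\Pi_M(\tau)|\le M^{-\tau^2/(4\kappa)}$. Together these prove (c).

\subsection*{B: Some identities}

We have $|y\delta+i\Delta|^2=P=p(q+\delta)$ and $|yq+i\Delta|^2=(1+y^2)P$. Hence $\sin b=\Delta/\sqrt P$, $\cos b=y\delta/\sqrt P$ and
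\begin{equation}\tag{B.1}\label{B1}
\sin a=\frac{\sin b}{\sqrt{1+y^2}},\qquad
\sin2a=\frac{2q\sin b\cos b}{(1+y^2)\delta},\qquad |w|^2=\frac p{q+\delta}.
\end{equation}
Next, $\dot\Delta=h\Delta$ and $1/q\le h$, so $-2h^2\le\dot h\le-h^2$. Differentiating $\cot b=y\delta/\Delta$, $\cot a=yq/\Delta$, $w$ and $\log K$ gives
\begin{equation}\tag{B.2}\label{B2}
\begin{gathered}
\dot b=h\sin b\cos b,\qquad \dot a=\frac\delta q\,\dot b,\qquad
\frac{\dot w}{\im w}=h\Big(i-\frac pqe^{ib}\sin b\Big),\\
\frac{\dot K}K=\frac1q+\frac{3q}{\Delta^2}-\frac qP-\frac2\Delta
=h\Big(1+\cos^2b+\Big(1-\frac\Delta q\Big)^2\Big).
\end{gathered}
\end{equation}
Since $0<\Delta\le q$,
\begin{equation}\tag{B.3}\label{B3}
hK=\frac{4q^2\sin b}{(q+\Delta)^2}\le4\sin b,\qquad
hK\le\dot K\le12,\qquad h\sin^2b=\frac qP\ge\frac1{2p}.
\end{equation}
Also $K\to0$ as $\Delta\to0$, and $K/p\to1$ as $p\to\infty$.

From $q\dot a=\delta\dot b$ we get $\dot m=\frac2\kappa(\pi-a)-2\dot a+(1+\frac1\kappa)\dot b$. By (\ref{B2}), $\ddot a$ and $\ddot b$ are $\cO(h^2)$. Integrating over $[\kappa(j-1),\kappa j]$ we find, when $K_{j-1}$ is large,
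\begin{equation}\tag{B.4}\label{B4}
m_j-m_{j-1}=2(\pi-a_j)+\kappa(\dot b_j-\dot a_j)+\dot b_j+\cO(h_j^2).
\end{equation}

We turn to the properties of $\Lambda$. In the coordinate $u=-\cot(\omega/2)$ the map $\Lambda_{B+iA}$ is $u\mapsto(u-B)/A$, which gives (\ref{L1}). Formula (\ref{L2}) follows from
\begin{equation*}
\Lambda_{w'}-\Lambda_w=2\arg\frac{u-w'}{u-w},\qquad
\frac1{u-w}=\frac{e^{-i\Lambda_w}-1}{2i\im w}.
\end{equation*}
In the same coordinate, $\omega\mapsto\omega+\theta$ is the map $\mathsf M(u)=y-(1+y^2)/(u+y)$. Set $\tilde w=w/|w|^2$. Then $\tilde w+y=(yq+i\Delta)/p$ has argument $a$, and $\mathsf M(\tilde w)=w$. Hence
\begin{equation*}
\mathsf M(u)-w=\frac{(1+y^2)(u-\tilde w)}{(u+y)(\tilde w+y)}.
\end{equation*}
So $\Lambda_w(\omega+\theta)-\Lambda_{\tilde w}(\omega)$ is a constant congruent to $-2a$ modulo $2\pi$. At $\omega=0$ it equals $\Lambda_w(\theta)\in(0,2\pi)$, and this proves (\ref{L3}).

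\end{document}
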